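# Borel partitions of the real line: Martin's Axiom and the successor of ℵ_ω

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin's Axiom with ¬CH implies that the real line can be partitioned into ℵ₂ Borel sets. It does not imply that there is a partition into ℵ₃ Borel sets, however large the continuum is, but it is consistent with partitions of every size up to the continuum. This answers a question of Brian and Miller. Relative to large cardinals, it is also consistent that there is a partition into ℵ_ω Borel sets but none into ℵ_{ω+1}. This answers three questions of Brian.

## 1. Introduction

Let $\mathfrak{sp}$ be the set of uncountable cardinals $\lambda$ such that $\mathbb R$, or equivalently $2^\omega$, can be partitioned into $\lambda$ nonempty Borel sets. Trivially $\mathfrak c\in\mathfrak{sp}$. The main known results are as follows.

* Hausdorff [Ha] partitioned $\mathbb R$ into $\aleph_1$ sets of class $F_{\sigma\delta}$. An uncountable partition into $G_\delta$ sets has size at least $\mathrm{cov}(\mathcal M)$ (Fremlin–Shelah [FSh]).
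* With $\mathfrak c$ large, it is consistent that $\mathfrak{sp}=\{\aleph_1,\mathfrak c\}$ (Miller [Mi]), and consistent that $\mathfrak{sp}=[\aleph_1,\mathfrak c]$ (Brian–Miller [BM]).
* Brian [B1] realized as $\mathfrak{sp}$ every countable set of cardinals satisfying certain closure conditions. Fischer and Schembecker [FSc] removed the countability restriction for partitions into closed sets.
* If $0^\dagger$ does not exist, $\lambda\in\mathfrak{sp}$ and $\mathrm{cf}\,\lambda=\omega$, then $\lambda^+\in\mathfrak{sp}$ (Brian [B2]).

To my knowledge, the following two problems have remained open.

1. For $\aleph_1<\lambda<\mathfrak c$, does MA imply $\lambda\in\mathfrak{sp}$? Is this even consistent with MA? [BM, end of §3]
2. Is it consistent that $\lambda\in\mathfrak{sp}$ has countable cofinality while $\lambda^+\notin\mathfrak{sp}$? Can this happen for $\lambda=\aleph_\omega$? Can $\mathrm{cf}[\lambda]^{\omega}\notin\mathfrak{sp}$ for such a $\lambda\in\mathfrak{sp}$? [B2, end of §3]

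We solve both. A *condensation* is a continuous bijection.

**Theorem A.** Assume $\mathrm{MA}_{\aleph_2}$. Every subset of $2^\omega$ of size at most $\aleph_2$ is an intersection of $\aleph_1$ many $F_\sigma$ sets. Hence $\mathbb R$ can be partitioned into $\aleph_2$ sets of class $F_{\sigma\delta}$.

By [FSh], $F_{\sigma\delta}$ cannot be improved to $G_\delta$. The next theorem shows that $\aleph_2$ cannot be improved either.

**Theorem B.** Suppose $V$ is a ccc extension of $W$, $\lambda>(2^{\aleph_1})^W$, and $V\models\mathrm{MA}_\lambda$. Then in $V$ no completely metrizable space of weight $\lambda$ condenses onto a Polish space. In particular $\lambda\notin\mathfrak{sp}$.

Thus **every ccc extension of a model of GCH that satisfies MA + ¬CH has $\mathfrak{sp}=\{\aleph_1,\aleph_2,\mathfrak c\}$.**

**Theorem C.** Assume GCH. Let $\theta\ge\aleph_3$ be regular, and let $\kappa\le\theta$ be a cardinal with $\mathrm{cf}\,\kappa>\omega_1$. In some cardinal-preserving extension, MA holds, $\mathfrak c=\theta$, and $\mathfrak{sp}=[\aleph_1,\kappa]\cup\{\theta\}$.

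**Theorem D.** Suppose it is consistent that there is a supercompact cardinal with infinitely many measurable cardinals above it. Then it is consistent that $\mathrm{cf}[\aleph_\omega]^\omega=\aleph_{\omega+1}$ and
$$\mathfrak{sp}=\{\aleph_1,\ \aleph_\omega,\ \aleph_{\omega+2}\}.$$

These results bear on Banach's Problem 1 in the Scottish Book, which asks when a Banach space condenses onto a compact metric space. A Banach space condenses onto the Hilbert cube if its density is $\mathfrak c$ or is some $\aleph_n\in\mathfrak{sp}$ (Banakh–Plichko and Osipov; see [O] and [B2, §4]). So under MA + ¬CH every Banach space of density $\aleph_2$ does. If the universe is moreover a ccc extension of a model of GCH, then a nonseparable Banach space condenses onto a compact metric space exactly when its density is $\aleph_1$, $\aleph_2$ or $\mathfrak c$.

All our partitions come from the following remark.

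**Observation 1.1.** If $X\subseteq2^\omega\subseteq\mathbb R$ is uncountable and $X=\bigcap_{\xi<\omega_1}F_\xi$ with each $F_\xi$ of class $F_\sigma$, then $\mathbb R$ has a partition into $|X|$ sets of class $F_{\sigma\delta}$.

The pieces are the singletons of $X$ and the nonempty sets $\bigcap_{\eta<\xi}F_\eta\setminus F_\xi$.

## 2. Proof of Theorem A

Ordinals carry the discrete topology. Call $X\subseteq2^\omega$ *presentable* if it is the projection of a closed subset of the product $2^\omega\times\omega_1^{\omega_1}$.

Concretely, this means that $y\in X$ if and only if $\aleph_1$ many unknown countable ordinals can be chosen to satisfy a fixed list of constraints, each involving finitely many unknowns and finitely many bits of $y$. Compositions are allowed. For example, "$h(r(\xi))\ge\xi$" abbreviates the constraints "if $r(\xi)=\eta$ then $h(\eta)\ge\xi$".

**Lemma 2.1.** Assume $\mathrm{MA}_\nu$. Every presentable set $X$ of size at most $\nu$ is an intersection of $\aleph_1$ many $F_\sigma$ sets.

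*Proof.* We first recall the classical fact (Łoś, Mycielski) that $\omega_1$ embeds as a closed subspace of $\omega^{\omega_1}$. Fix injections $e_\beta:\beta+1\to\omega\setminus\{0\}$. Put $z_\alpha(\beta)=e_\beta(\alpha)$ for $\beta\ge\alpha$ and $z'_\alpha(\beta)=e_\alpha(\beta)$ for $\beta\le\alpha$, with all other values $0$. Every pair $(z,z')$ has a neighbourhood containing $(z_\alpha,z'_\alpha)$ for at most one $\alpha$. If $z(\beta)\neq0$, use coordinate $\beta$. If $z=0$, use coordinates $\beta\ne\gamma$ with $z'(\beta)=z'(\gamma)$.

So $X$ is the projection of a closed set $C\subseteq2^\omega\times\omega^{\omega_1}$. For $x\in X$ choose $w_x$ with $(x,w_x)\in C$. By almost disjoint coding [MS], for each $\xi<\omega_1$ there is $h_\xi:2^{<\omega}\to\omega$ with $\lim_n h_\xi(x{\restriction}n)=w_x(\xi)$ for all $x\in X$. For arbitrary $y\in 2^\omega$, write $w_y(\xi)=\lim_n h_\xi(y{\restriction}n)$ when this sequence is eventually constant. Each set $\{y:w_y(\xi)=k\}$ is $F_\sigma$.

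For finite $a\subseteq\omega_1$ and $n<\omega$, let $F_{a,n}$ consist of those $y$ such that $w_y$ is defined on $a$ and the basic open set given by $(y{\restriction}n,w_y{\restriction}a)$ meets $C$. This set is $F_\sigma$. Since $C$ is closed, $X=\bigcap_{a,n}F_{a,n}$. ∎

**Lemma 2.2.** Assume $\mathrm{MA}_\nu$, where $\nu\ge\aleph_1$. Let $|\Omega|=\aleph_1$ and $|I|\le\nu$. Let $A_i\subseteq\Omega$ $(i\in I)$ have pairwise countable intersections, and let $x_i\in2^\omega$. Then there are colourings $c_n:[\Omega]^2\to2$ such that, for all $i$ and $n$, the set $A_i$ is a countable union of $c_n$-homogeneous sets of colour $x_i(n)$.

*Proof.* Fix $n$. A condition consists of finite sets $u\subseteq I$ and $v\subseteq\Omega$, a colouring $c:[v]^2\to2$, and functions $g_i:v\cap A_i\to\omega$ for $i\in u$, such that
$$s\ne t\ \text{ and }\ g_i(s)=g_i(t)\quad\Longrightarrow\quad c\{s,t\}=x_i(n).$$
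Conditions are ordered by extension. Any index or point can be added by giving the $g_i$ fresh, distinct values. It therefore suffices to prove the ccc.

Given uncountably many conditions $p$, we may assume that the $u_p$ and the $v_p$ form Δ-systems with roots $u$ and $v$. We may also assume that the conditions agree on $c{\restriction}[v]^2$ and on $g_i{\restriction}v$ for $i\in u$. Finally, we may assume that each $v_p\setminus v$ misses the countable set $\bigcup\{A_i\cap A_j:i\neq j\text{ in }u\}$.

Take the union of two such conditions $p,q$, and complete the functions $g_i$ for $i\notin u$ with fresh, distinct values. An uncoloured pair has the form $\{s,t\}$ with $s\in v_p\setminus v$ and $t\in v_q\setminus v$. Its colour is constrained only by indices $i\in u$ with $s,t\in A_i$, and there is at most one such index. So the colouring can be completed. ∎

*Proof of Theorem A.* Let $X=\{x_\alpha:\omega_1\le\alpha<\omega_2\}$, with repetitions allowed. By Lemma 2.1 and Observation 1.1, it suffices to show that $X$ is presentable. We use canonical functions; see [LS] for a different coding by these functions.

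For a well-order $R$ of $\omega_1$, put $f_R(\xi)=\mathrm{otp}(\xi,R)$. It is standard that $f_R=f_{R'}$ on a club if $R$ and $R'$ have the same order type, and that $f_R<f_{R'}$ on a club if $R$ is shorter.

Choose $R_\alpha$ of type $\alpha$ and write $f_\alpha=f_{R_\alpha}$. By diagonal intersection, there is a club $C_\alpha\ni0$ such that, for each $\beta\in[\omega_1,\alpha)$, the functions $f_\alpha$ and $f_\beta$ agree at only countably many points of $C_\alpha$. Let $A_\alpha\subseteq\omega_1\times\omega_1$ be the graph of $f_\alpha{\restriction}C_\alpha$. Apply Lemma 2.2 to the $A_\alpha$ and $x_\alpha$.

We claim that $y\in X$ if and only if the following holds.

> (∗) There are a well-order $R$ of $\omega_1$, a set $C\subseteq\omega_1$ containing a club, and functions $g_n:\omega_1\to\omega$ such that $c_n\{(\xi,f_R(\xi)),(\eta,f_R(\eta))\}=y(n)$ whenever $\xi\neq\eta$ are in $C$ and $g_n(\xi)=g_n(\eta)$.

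Each $x_\alpha$ satisfies (∗). Conversely, suppose $y$ satisfies (∗), and let $\alpha=\mathrm{otp}\,R$. The graph of $f_R{\restriction}C$ meets $A_\alpha$ in an uncountable set. For each $n$, this set is a countable union of $c_n$-homogeneous sets of colour $y(n)$, and also of colour $x_\alpha(n)$. Some two points lie in the same piece of both decompositions, so $y(n)=x_\alpha(n)$. Thus $y=x_\alpha$.

It remains to express (∗) by finite constraints. Use unknowns $f(\xi)$, $e_\xi(a)$ for $a<\xi$, and $d_\xi(b)$ for $b<\omega_1$. Require that:

* $e_\xi$ is an injection of $\xi$ into $f(\xi)$;
* if $b<f(\xi)$, then $d_\xi(b)<\xi$ and $e_\xi(d_\xi(b))=b$;
* for $a,a'<\xi<\eta$, we have $e_\xi(a)<e_\xi(a')$ if and only if $e_\eta(a)<e_\eta(a')$.

These constraints can be met exactly when $f=f_R$ for a well-order $R$ of $\omega_1$. (The induced linear order is well-founded because every countable set is contained in some $\xi$.)

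Next use unknowns $r(\xi)$ and $h(\xi)$ with $r(\xi)\le\xi\le h(r(\xi))$, and put $C=\{\xi:r(\xi)=\xi\}$. This set contains the club of ordinals closed under $h$. Conversely, every club $C$ containing $0$ arises in this way, with $r(\xi)=\max (C\cap(\xi+1))$ and $h(\xi)=\min (C\setminus(\xi+1))$.

The remaining requirement in (∗) is a list of finite constraints on $f$, $r$, the $g_n$ and $y$. ∎

## 3. Proof of Theorem B

A partition into $\lambda$ Borel sets yields a condensation from a topological sum of $\lambda$ Polish spaces onto $\mathbb R$ [K, 13.7]. So it suffices to prove the first assertion.

**Reduction to a tree.** Suppose $f:Z\to K$ is a condensation, with $Z$ completely metrizable of weight $\lambda$ and $K$ Polish. Multiplying both spaces by $\omega^\omega$, we may assume that $K$ is perfect. Then there is a condensation $h:\omega^\omega\to K$ [K, 7.15].

The space $Z$ embeds as a closed subspace of the countable power of the hedgehog with $\lambda$ spines [E, 4.4.B]. The hedgehog is a disjoint union of $\lambda$ Polish spaces, so it is a continuous bijective image of a closed subset of $\lambda^\omega$. Hence so is $Z$, and we may assume that $Z$ is itself a closed subset of $\lambda^\omega$ of weight $\lambda$.

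The closed set $\{(y,z):h(y)=f(z)\}$ is the set of branches $[U]$ of a tree $U$ on $\omega\times\lambda$. This tree has the following property.

> (T) For every $y\in\omega^\omega$ there is exactly one $z_y$ with $(y,z_y)\in[U]$, and $\bigcup_y\mathrm{ran}\,z_y$ has size $\lambda$.

**Setup.** Write $V=W[G]$, with $G$ generic for a ccc complete Boolean algebra $\mathbb B$. We may assume that $\mathbb B$ forces (T) for a name $\dot U$.

In $W$, take $M\prec H(\chi)$ of size $2^{\aleph_1}$, closed under $\omega_1$-sequences and containing $\mathbb B,\dot U,\lambda$. Then $\mathbb A=\mathbb B\cap M$ is a complete subalgebra of $\mathbb B$. Let $\pi(b)$ be the least element of $\mathbb A$ above $b$. Since $|M|<\lambda$, there is a $\mathbb B$-name $\dot x$ for an element of $\omega^\omega$ such that $\mathrm{ran}\,z_{\dot x}\not\subseteq M$ is forced.

Let $W'=W[G\cap\mathbb A]$, and let
$$\mathbb Q=\{b\in\mathbb B:\pi(b)\in G\}\in W'$$
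be the quotient forcing. We force with $\mathbb Q$ a second time, over $V$. If $H$ is $\mathbb Q$-generic over $V$, then $H$ is $\mathbb B$-generic over $W$ and $H\cap\mathbb A=G\cap\mathbb A$. So $\dot x$ may be regarded as a $\mathbb Q$-name.

**Claim 1.** $\mathbb Q$ is ccc in $V$.

Otherwise, deciding the members of an uncountable antichain gives sequences $(p_\xi)$ and $(q_\xi)$ in $W$, of length $\omega_1$, such that
$$0<p_\xi\le a_{\xi\xi},\qquad p_\xi\wedge p_\eta\wedge a_{\xi\eta}=0\quad(\xi\ne\eta),$$
where $a_{\xi\eta}=\pi(q_\xi\wedge q_\eta)$. The matrix $(a_{\xi\eta})$ belongs to $M$. By elementarity, the displayed conditions are also satisfied by a sequence $(p'_\xi)\in M$, whose terms lie in $\mathbb A$. The elements $p'_\xi\wedge q_\xi$ are then nonzero and pairwise disjoint. This contradicts the ccc of $\mathbb B$.

**Claim 2.** $\mathbb Q$ forces over $V$ that there is no $z$ with $(\dot x,z)\in[U]$.

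Let $H$ be generic. The trees $U$ and $\dot U^H$ agree on nodes belonging to $M$, because the relevant Boolean values lie in $\mathbb A$. By the choice of $\dot x$ and the absoluteness of well-foundedness, no $z\in(M\cap\lambda)^\omega$ in $V[H]$ has $(\dot x^H,z)\in[U]$.

So if the claim fails, there are $q\in\mathbb Q$, $n<\omega$, $\alpha\in\lambda\setminus M$ and a name $\dot z$ such that $q$ forces $(\dot x,\dot z)\in[U]$ and $\dot z(n)=\alpha$. In $W$, take a countable elementary submodel $N_0$ of some large $H(\chi')$ containing names for all these objects. Put $N=N_0[G]$. By the ccc of $\mathbb B$, the poset $\mathbb Q_0=\mathbb Q\cap N$ equals $\mathbb Q\cap N_0$. It therefore belongs to $W'$ and is countable there.

In $W'$, define a continuous map $\varphi:\omega^\omega\to\omega^\omega$ as follows. Given $u$, let $q_0=q$. Let $q_{k+1}$ be the $u(k)$-th term in a fixed enumeration of the extensions of $q_k$ in $\mathbb Q_0$ that decide $\dot x(k)$ in the sense of $\mathbb B$. Let $\varphi(u)(k)$ be the decided value.

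In $V$, for comeagerly many $u$, the sequence $(q_k)$ meets every dense open subset of $\mathbb Q$ belonging to $N$. For such $u$, the values decided for $\dot z$ form a sequence $z$ with $(\varphi(u),z)\in[U]$ and $z(n)=\alpha$. Hence $\alpha$ is the unique ordinal for which
$$\{u:z_{\varphi(u)}(n)=\alpha\}$$
is comeager. In particular, $\alpha$ is definable from $\varphi$, $U$ and $n$.

Every real of $W'$ has a nice $\mathbb A$-name, and this name belongs to $M$ by countable closure. So $\varphi\in M[G]\prec H(\chi)^V$. Therefore $\alpha\in M[G]\cap\lambda=M\cap\lambda$, a contradiction. This proves Claim 2.

By Claim 2, $\mathbb Q$ forces that the tree $\{s:(\dot x{\restriction}|s|,s)\in U\}$ has a rank function. By Claim 1 and $\mathrm{MA}_\lambda$, some filter in $V$ decides all values of $\dot x$ and of this rank function. It yields $y\in\omega^\omega\cap V$ for which $\{s:(y{\restriction}|s|,s)\in U\}$ is well-founded. This contradicts (T). ∎

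## 4. Proof of Theorem C

**Lemma 4.1.** Assume $\mathrm{MA}_\nu$, where $\nu\ge\aleph_1$. If some tree $T\subseteq2^{<\omega_1}$ of size $\aleph_1$ has exactly $\nu$ branches of length $\omega_1$, then $\nu\in\mathfrak{sp}$.

*Proof.* Apply Lemma 2.2 with $\Omega=T$, with these branches as the $A_i$, and with distinct reals $x_i$. As in Section 2, $y\in\{x_i:i<\nu\}$ if and only if some branch of length $\omega_1$ is, for every $n$, a countable union of $c_n$-homogeneous sets of colour $y(n)$. This is expressed by finite constraints on the nodes of the branch and on the decompositions. Now apply Lemma 2.1 and Observation 1.1. ∎

We add such trees by a version of Stewart's forcing for a Kurepa tree. For each uncountable cardinal $\nu\le\kappa$ with $\nu<\theta$, take a set $I_\nu$ of size $\nu$. Let $I$ be the disjoint union of these sets.

A condition $p$ consists of an ordinal $\gamma_p<\omega_1$, a countable set $u_p\subseteq I$, and sequences $b^p_i\in2^{\gamma_p}$ for $i\in u_p$. Put $q\le p$ if $\gamma_q\ge\gamma_p$, $u_q\supseteq u_p$, $b_i^q\supseteq b_i^p$ for $i\in u_p$, and
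$$\{b^q_i{\restriction}\gamma_p:i\in u_q\cap I_\nu\}=\{b^p_i:i\in u_p\cap I_\nu\}\quad\text{whenever }u_p\cap I_\nu\neq\emptyset.$$

The union of a descending $\omega$-sequence of conditions is a lower bound for it. The forcing is also $\aleph_2$-cc. Indeed, by CH and the Δ-system lemma, among any $\aleph_2$ conditions there are two with the same $\gamma$, the same $b_i$ at common indices, and the same set $\{b_i:i\in u\cap I_\nu\}$ for each $I_\nu$ that both meet. Their union extends both.

So the extension $W$ preserves cardinals and satisfies CH. Counting names gives $2^{\aleph_1}\le\kappa$ and $\theta^{<\theta}=\theta$ in $W$. Let $V$ be the usual ccc extension of $W$ satisfying MA and $\mathfrak c=\theta$. By Theorem B, no cardinal strictly between $\kappa$ and $\theta$ belongs to $\mathfrak{sp}$.

The generic sequences $b_i\in2^{\omega_1}$ are distinct, and the tree $T_\nu=\{b_i{\restriction}\gamma:i\in I_\nu,\ \gamma<\omega_1\}$ has size $\aleph_1$. By Lemma 4.1, it suffices to show that $T_\nu$ has no other branch of length $\omega_1$ in $V$.

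Suppose a condition $(p,\dot r)$ of the two-step iteration forces that $\dot b$ is another branch. Take a countable elementary submodel $N$ containing all these objects, and put $\delta=N\cap\omega_1$. Let $q$ be the union of an $N$-generic descending sequence below $p$. Then $\gamma_q=\delta$ and $u_q=N\cap I$.

Let $G$ be generic with $(q,\dot r)\in G$. Since the second step is ccc, $N[G]\cap\omega_1=\delta$. By the definition of the order, $b{\restriction}\delta=b_i{\restriction}\delta$ for some $i\in N\cap I_\nu$. But $b$ and $b_i$ are distinct members of $N[G]$, so they differ below $\delta$. This is a contradiction. ∎

## 5. Proof of Theorem D

We force with a symmetric ccc product. One factor puts $\aleph_\omega$ into $\mathfrak{sp}$. The other factors are copies of a Prikry-type forcing $Q$, whose generic object is a limit of ground-model points in the sense of Lemma 5.5. A reflection property then lets us use such a limit to avoid all the pieces of a supposed partition of size $\aleph_{\omega+1}$.

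### 5.1. The ground model

We use four standard results.

* (Laver [L].) A forcing of size $\kappa$ makes the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing.
* (Magidor [Ma].) If $\kappa$ is supercompact, $\eta>\kappa$ and $a\in V_\eta$, then there are $\bar\eta<\kappa$ and an elementary $j:V_{\bar\eta}\to V_\eta$ with $a\in\mathrm{ran}\,j$.
* (Solovay [S].) If $\mu$ is a singular strong limit cardinal above a supercompact cardinal, then $2^\mu=\mu^+$.
* (Galvin–Jech–Magidor and Laver; see [GJM], [F].) Let $\rho$ be measurable and let $\nu<\rho$ be regular and uncountable. After forcing with $\mathrm{Col}(\nu,{<}\rho)$, there is a $\rho$-complete proper ideal on $\rho$, containing the singletons, whose quotient has a dense subset in which descending sequences of length ${<}\nu$ have lower bounds.

A *system* is a sequence $\langle\lambda_n,\mathcal D_n:n<\omega\rangle$, where the $\lambda_n$ are increasing regular uncountable cardinals and $\mathcal D_n$ is a nonempty family of unbounded subsets of $\lambda_n$. Setting $\lambda_{-1}=\omega$, we require:

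* **(S1)** Every $\subseteq$-decreasing sequence in $\mathcal D_n$ of length ${<}\lambda_{n-1}^+$ has a lower bound in $\mathcal D_n$.
* **(S2)** If $A\in\mathcal D_n$ is partitioned into at most $2^{\lambda_{n-1}}$ pieces, then some piece contains a member of $\mathcal D_n$.

Start with an indestructibly supercompact $\kappa$ and measurable cardinals $\rho_0<\rho_1<\cdots$ above it. Put $\rho_{-1}=\kappa$, and force with the full-support iteration of the collapses $\mathrm{Col}(\rho_{n-1}^+,{<}\rho_n)$.

The cardinal $\rho_n$ is still measurable before step $n$. After step $n$ we have $2^{\rho_{n-1}}<\rho_n=\rho_{n-1}^{++}$. Let $\mathcal E_n$ consist of the sets whose classes lie in the dense set given by the fourth result. Since the ideal is $\rho_n$-complete, $\mathcal E_n$ satisfies (S1) and (S2). Later steps add no $\rho_n$-sequences.

Call the resulting model $V$. In $V$, the cardinal $\kappa$ is supercompact and $\langle\rho_n,\mathcal E_n\rangle$ is a system. The cardinal $\mu=\sup\rho_n=\kappa^{+\omega}$ is a strong limit, so $2^\mu=\mu^+$.

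The next lemma follows a pattern familiar from consistency proofs of Chang's Conjecture for $\aleph_\omega$ (compare [LMS]).

**Lemma 5.1.** There is a system $\langle\lambda_n,\mathcal D_n\rangle\in V_\kappa$ with the following property. For every $F:\prod\rho_n\to\prod\rho_n$ there are increasing maps $e_n:\lambda_n\to\rho_n$ such that, writing $e(y)(n)=e_n(y(n))$,
$$\forall y\in\prod\lambda_n\ \ \exists g\in\prod\lambda_n\quad F(e(y))\le e(g)\ \text{ pointwise}.$$

*Proof.* Otherwise choose a counterexample for each system in $V_\kappa$, and let $F$ be the pointwise supremum of these at most $\kappa$ functions. Take an elementary $j:V_{\bar\eta}\to V_{\mu+\omega}$, with $\bar\eta<\kappa$, whose range contains $F=j(\bar F)$ and $\langle\rho_n,\mathcal E_n\rangle$. The preimage $\langle\lambda_n,\mathcal D_n\rangle$ of the latter is a system. With $e_n=j{\restriction}\lambda_n$ we have $e(y)=j(y)$, so $F(e(y))=e(\bar F(y))$. This contradicts the fact that $F$ dominates the counterexample chosen for this system. ∎

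Fix such a system, and put $\lambda=\sup\lambda_n<\kappa$. **Reindex both systems by $t\in2^{<\omega}$**, using an enumeration in which shorter sequences come first. Put $\lambda_{(m)}=\max\{\lambda_t:|t|\le m\}$ and $Y=(\prod_t\lambda_t)^V$. A star on an inequality means "for all but finitely many $t$".

### 5.2. The forcing Q

Order $\mathbb D=\prod_t\mathcal D_t$ by pointwise inclusion $\le$. Let $\mathcal G$ be generic for $(\mathbb D,\le^*)$, and put $V_1=V[\mathcal G]$.

In this forcing, the intersection of $\lambda$ dense open sets is dense. Indeed, these sets are closed under finite changes. At step $m$ we can use (S1) to enter the first $\lambda_{(m)}$ of them while shrinking only coordinates with $|t|>m$. Each coordinate then changes at only finitely many steps. Consequently no new $\lambda$-sequences are added, and any $\lambda$ members of $\mathcal G$ have a $\le^*$-lower bound in $\mathcal G$.

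For $y\in\prod\lambda_t$ and $\tau\in2^{\le\omega}$, write
$$y|\tau=y{\restriction}\{t\in2^{<\omega}:t\subseteq\tau\}.$$
If $\tau$ is finite, call $s=y|\tau$ a *stem*, with *top* $\tau$ and *length* $|s|=|\tau|$.

In $V_1$, let $Q$ consist of the pairs $(s,A)$ with $s$ a stem and $A\in\mathcal G$. Put $(s',A')\le(s,A)$ if:

* $s'\supseteq s$;
* $s'(t)\in A(t)$ for $t\in\mathrm{dom}\,s'\setminus\mathrm{dom}\,s$;
* $A'(t)\subseteq A(t)$ whenever $|t|>|s'|$.

Thus $Q$ is a diagonal Prikry forcing along a generic branch of $2^{<\omega}$, guided by $\mathcal G$. Let $\dot b$ name the union of the stems in the generic filter.

A tuple $\bar s=(s_i)_{i<k}$ of stems is *separated* if the stems have equal length and distinct tops. Suppose $\bar\tau$ is a tuple of binary sequences of a common finite length extending these tops. Let $s_i[y,\tau_i]$ be the stem with top $\tau_i$ that extends $s_i$ and agrees with $y$ on its new nodes. For different $i$, the sets of new nodes are disjoint.

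**Lemma 5.2.** In $V_1$, for every dense open $D\subseteq Q^k$ there is $A\in\mathcal G$ such that for every separated $\bar s$ there is $\bar\tau$ with
$$\big((s_i[y,\tau_i],A)\big)_{i<k}\in D\quad\text{for all }y\in\prod_tA(t).$$

*Proof.* Work in $V$, below a condition $A^0$ forcing that $\dot D$ is dense open. We find $A\le A^0$ forcing the conclusion.

For a tuple $\bar s$ of stems of common length $m$, call $(\bar s,A)$ *good* if $A\Vdash((s_i,A))_{i<k}\in\dot D$. Goodness is preserved by shrinking $A$, and by changing $A$ on levels at most $m$.

First perform a fusion. At step $m$, go through the $\lambda_{(m)}$ tuples $\bar s$ of stems of length $m$. Whenever possible, shrink the coordinates above level $m$ to make the pair good, using (S1) at limits. This gives $A^1\le A^0$ such that, if $(\bar s,A')$ is good for some $A'\le A^1$, then $(\bar s,A^1)$ is good. In that case call $\bar s$ good.

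Next, for $m<\ell$, consider the function sending $y{\restriction}\{t:m<|t|\le\ell\}$ to
$$\{(\bar s,\bar\tau):\bar s\text{ is separated of length }m,\ \bar\tau\text{ has length }\ell,\ (s_i[y,\tau_i])_{i<k}\text{ is good}\}.$$
It has at most $2^{\lambda_{(m)}}$ values. We can shrink its finitely many factors to make it constant. To do so, start from the last factor, colour each point by the induced function on the earlier factors, apply (S2), and continue downward. Doing this for all pairs $m<\ell$ and applying (S1) gives $A\le A^1$.

Now let $\bar s$ be separated. Some $A'\le A$ forces a particular extension $((s'_i,A_i))_i$ of $((s_i,A))_i$ into $\dot D$. We may assume $A'\le^*A_i$ for each $i$. Lengthen the $s'_i$, using values from $A_i$, to a common length above which $A'(t)\subseteq A_i(t)$ for all $i$. Then $(\bar s',A')$ is good, so $\bar s'$ is good.

Since $\bar s$ is separated, $\bar s'=(s_i[y,\tau_i])_i$ for some $\bar\tau$ and a single $y\in\prod A(t)$. By the constancy arranged above, this tuple is good for every $y\in\prod A(t)$. ∎

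**Lemma 5.3.** In $V_1$, each $Q^k$ is $\lambda^+$-cc.

*Proof.* Apply Lemma 5.2 to the open set $D$ generated by a maximal antichain. Every condition has an extension $((s_i,A_i))_i$ with $\bar s$ separated and each $A_i\le A$. Take $\bar\tau$ from the lemma, and choose $y\in\prod A(t)$ with values in $A_i$ on the new nodes along $\tau_i$. The condition is then compatible with $((s_i[y,\tau_i],A))_i\in D$.

So the members of $D$ all of whose second coordinates equal $A$ form a predense set of size at most $\lambda$. The antichain therefore has size at most $\lambda$. ∎

Let $W_0$ be the extension of $V_1$ by $\mathrm{Col}(\omega,\lambda)$, and let $W$ be the extension of $W_0$ by $\mathrm{Col}(\omega_1,\kappa)$. Each $Q^k$ is ccc in $W_0$, since otherwise a single collapse condition would force $\lambda^+$ elements into an antichain. It remains ccc in $W$, because σ-closed forcing preserves the ccc.

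The model $W$ is an extension of $V$ by a forcing of size $\kappa$. In $W$, CH holds, $|Q|\le\aleph_1$, the $\rho_t$ are regular, $\mu=\aleph_\omega$, and $\aleph_\omega^{\aleph_0}=\aleph_{\omega+1}$. Since $\lambda$ is now countable, the space
$$\mathcal X=\{y|c:\ y\in\textstyle\prod\lambda_t,\ c\in2^\omega\}$$
of branches through the tree of stems is Polish. We reinterpret it in extensions as usual.

### 5.3. The final model

In $W$, fix disjoint sets $I,J,L$ of sizes $\aleph_\omega,\aleph_1,\aleph_{\omega+2}$ respectively.

A condition in $P(I,J)$ consists of a number $m$, finite sets $u\subseteq I$ and $v\subseteq J$, sequences $a_i\in2^m$ for $i\in u$, and functions $h_j:2^{\le m}\to2$ for $j\in v$. A stronger condition, with number $m'$, extends all these data and satisfies
$$h_j(a_i{\restriction}n)=0\qquad(i\in u,\ j\in v,\ m<n\le m').$$
This forcing is Knaster by the Δ-system lemma. Let
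$$\mathbb S=P(I,J)\times Q^{(L)},$$
where $Q^{(L)}$ is the finite-support power. Then $\mathbb S$ is ccc. Our model is $W[G]$, with $G$ generic for $\mathbb S$. It satisfies $\mathfrak c=\aleph_{\omega+2}$ and $\mathrm{cf}[\aleph_\omega]^\omega=\aleph_{\omega+1}$.

Names for reals will be nice names. Each has a countable *support* in $\Theta=I\cup J\cup L$, consisting of the indices mentioned by its conditions.

**Lemma 5.4.**

(a) If $I'\subseteq I$ is infinite and $J'\subseteq J$, then $P(I',J')$ is a complete suborder of $P(I,J)$.

(b) In $W[G]$, $\aleph_\omega\in\mathfrak{sp}$.

*Proof.* (a) Restriction to $I'\cup J'$ preserves the order, so incompatibility is preserved. Given $p$, form $\bar p$ by deleting the indices in $J\setminus J'$ and replacing each index in $I\setminus I'$ by an unused index in $I'$. Any $r\le\bar p$ in $P(I',J')$ is compatible with $p$: give each replaced index the sequence that $r$ gives its replacement, and extend each deleted $h_j$ by zeros.

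(b) The generic reals $a_i$ are distinct, and each lies in every $F_\sigma$ set
$$C_j=\{x:h_j(x{\restriction}n)=0\text{ for almost all }n\}.$$
By Observation 1.1, it suffices to show that $\bigcap_{j\in J}C_j$ has no other points.

Let $\dot x$ be a name, and take $j\in J$ outside its support. Suppose $p$ forces that $\dot x$ differs from all the $a_i$ and that $h_j(\dot x{\restriction}n)=0$ for all $n\ge n_0$. We may assume $j\in v_p$. Find $p'\le p$ and $n$ with $\max(n_0,m_p)<n\le m_{p'}$ such that $p'$ extends conditions in the name deciding $\dot x{\restriction}n=t$, where $t\neq a_i^{p'}{\restriction}n$ for all $i\in u_p$. Change $h_j(t)$ to $1$ in $p'$. The result still extends $p$ and those deciding conditions, a contradiction. ∎

**Lemma 5.5.** In $W[G]$, let $B\subseteq\mathcal X$ be Borel, and suppose some $q\in Q$ forces $\dot b\in B$. Then for every $g\in Y$ there is $y\in Y$ with $y\ge^*g$ such that $\{c\in2^\omega:y|c\in B\}$ is nonmeager.

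*Proof.* By Lemma 5.4(a), $B$ is coded in a subextension generated by countably many indices. After reindexing, a nice name for its code is a countable subset of $W_0$, so it belongs to $W_0$. Thus $B$ is coded in $V_1[K]$, where $K$ is generic over $V_1$ for the $\lambda^+$-cc forcing
$$\mathbb T\times Q^{(\omega)},\qquad\mathbb T=\mathrm{Col}(\omega,\lambda)\times P(\omega,\omega).$$
The condition $q$ also forces $\dot b\in B$ over $V_1[K]$, because filters generic over $W[G]$ are generic over $V_1[K]$.

In $V_1$, take $N\prec H(\chi)$ of size $\lambda$, with $\lambda+1\subseteq N$, containing $\mathcal G,Q,q$ and a name for $B$. Then $N[K]\cap V_1=N$.

The family $\mathcal G\cap N$ has a $\le^*$-lower bound in $\mathbb D$. We can therefore choose $y\in Y$ with $y\ge^*g$ such that, for each $A\in\mathcal G\cap N$, we have $y(t)\in A(t)$ for almost all $t$. Write $q=(s_q,A_q)$. After a finite change, we may assume that $y\supseteq s_q$ and that $y(t)\in A_q(t)$ whenever $|t|>|s_q|$.

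For $c\in2^\omega$, put
$$\Gamma_c=\{(s,A)\in Q\cap N:\ s\subseteq y|c,\ \text{and }y(t)\in A(t)\text{ for all }t\subseteq c\text{ with }|t|>|s|\}.$$
By the choice of $y$, this is a filter on $Q\cap N$ whose stems have union $y|c$. It contains $q$ if $c$ extends the top of $s_q$.

We claim that $\Gamma_c$ is generic over $N[K]$ whenever $c$ is Cohen over $V_1[K]$. Granting this, $y|c\in B$ for every such $c$ extending the top of $s_q$. This proves the lemma, since nonmeagerness of Borel sets is absolute.

To prove the claim, let $\dot E\in N$ name a dense open subset of $Q$. Consider any condition $(p,\bar q,\tau)\in\mathbb T\times Q^k\times2^{<\omega}$ of the forcing that adds $(K,c)$. The set
$$D=\{(\bar q',q')\in Q^{k+1}:\ (p',\bar q'^\frown\bar r)\Vdash q'\in\dot E\text{ for some }p'\le p\text{ and some }\bar r\}$$
is dense open and belongs to $N$. Take $A\in\mathcal G\cap N$ for $D$ as in Lemma 5.2.

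Extend $\bar q=((s_i,A_i))_{i<k}$ and $\tau$ so that:

* $(s_0,\dots,s_{k-1},y|\tau)$ is separated;
* $A_i\le A$ for each $i<k$;
* $y(t)\in A(t)$ whenever $|t|>|\tau|$.

Lemma 5.2 gives $\bar\tau=(\tau_i)_{i\le k}$. Choose $y'\in\prod A(t)$ that agrees with $y$ on the new nodes along $\tau_k$ and takes values in $A_i$ on the new nodes along $\tau_i$ for $i<k$. Then $\bar q'=((s_i[y',\tau_i],A_i))_{i<k}$ extends $\bar q$, and $(\bar q',(y|\tau_k,A))\in D$.

So some extension of $(p,\bar q)$ forces $(y|\tau_k,A)\in\dot E$, while $\tau_k$ forces $(y|\tau_k,A)\in\Gamma_{\dot c}$. The claim follows by density. ∎

### 5.4. Excluding the other cardinals

We know that $\aleph_1,\aleph_\omega,\aleph_{\omega+2}\in\mathfrak{sp}$. Let $\nu$ be either $\aleph_n$ with $2\le n<\omega$, or $\aleph_{\omega+1}$. Suppose toward a contradiction that $\nu\in\mathfrak{sp}$. We begin with an isomorphism-of-names argument as in [Mi] and [B1].

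Work in $W$, and call $I,J,L$ the *sorts*. Sort-preserving permutations of $\Theta$ induce automorphisms of $\mathbb S$, and conditions with disjoint supports are compatible. So $\mathbb S$ is weakly homogeneous. We may therefore assume it is forced that $(\dot B_\alpha)_{\alpha<\nu}$ is a Borel partition of $2^\omega$ with $\dot x_\alpha\in\dot B_\alpha$.

Let $S_\alpha$ be a countably infinite set containing the supports of $\dot x_\alpha$ and of the code of $\dot B_\alpha$. Fix a bijection $w_\alpha:\omega\to S_\alpha$. By CH and $|Q|\le\aleph_1$, there is $H\subseteq\nu$ of size $\nu$ such that, for $\alpha,\alpha'\in H$, the map $w_{\alpha'}w_\alpha^{-1}$ preserves sorts and carries $\dot x_\alpha$ to $\dot x_{\alpha'}$.

Each $k<\omega$ thus has a sort, namely that of $w_\alpha(k)$ for $\alpha\in H$. Every sort-preserving injection $w:\omega\to\Theta$ gives a translated name $\dot x[w]$, with $\dot x[w_\alpha]=\dot x_\alpha$ for $\alpha\in H$. We have:

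> (†) Suppose $\alpha\in H$, $\beta\neq\alpha$, and $w(k)=w_\alpha(k)$ whenever either value lies in $S_\beta$. Then $\Vdash\dot x[w]\notin\dot B_\beta$.

Indeed, $ww_\alpha^{-1}\cup\mathrm{id}_{S_\beta}$ extends to a sort-preserving permutation, and $\dot x_\alpha\notin\dot B_\beta$ is forced. The same argument proves (†) in any extension of $W$, including for new $w$.

**The case $\nu=\aleph_n$.** By CH and the Δ-system lemma, there are a partial function $r$ and $\aleph_2$ many $\alpha\in H$ such that $r\subseteq w_\alpha$ and the sets $w_\alpha[\omega\setminus\mathrm{dom}\,r]$ are pairwise disjoint. Since $|J|=\aleph_1$, no $k\notin\mathrm{dom}\,r$ has sort $J$. Since $|I|,|L|>\nu$, we can extend $r$ to a sort-preserving injection $w$ whose new values lie outside $\bigcup_\beta S_\beta$. By (†), $\dot x[w]$ is forced to lie in no piece, a contradiction.

**The case $\nu=\aleph_{\omega+1}$.**

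*Step 1: roots.* Let $H'\subseteq H$. Call a partial function $r$ from $\omega$ to $\Theta$ a *$\rho$-root of $H'$* if, for every $S\subseteq\Theta$ of size at most $\rho$, there are $\nu$ many $\alpha\in H'$ with
$$r\subseteq w_\alpha\quad\text{and}\quad w_\alpha[\omega\setminus\mathrm{dom}\,r]\cap S=\emptyset.\tag{1}$$
A root is contained in some $w_\alpha$ with $\alpha\in H'$, and it contains every pair common to all these $w_\alpha$.

If $|H'|=\nu$ and $\aleph_1\le\rho<\aleph_\omega$, then $H'$ has a $\rho$-root. To see this, use $\rho^{\aleph_0}=\rho$ to find a countably closed elementary submodel $N$ of size $\rho$ that contains the data and has $\rho+1\subseteq N$. Each non-root $r\in N$ has a witness $S_r\subseteq N$. Discard the fewer than $\nu$ indices that satisfy (1) for some such pair $(r,S_r)$. For any remaining $\alpha\in H'$, the function $w_\alpha\cap N$ belongs to $N$ and must be a root.

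*Step 2: a tree of roots.* Consider the tree consisting of the empty function and all $\sigma=z|\tau$ with $z\in\prod\rho_t$ and $\tau$ finite. The immediate successors of $\sigma$ have the form $\sigma\cup\{(t,\gamma)\}$, where $t$ is a next node and $\gamma<\rho_t$. We choose partial functions $r_\sigma$ such that:

1. $r_\sigma$ is a $\rho_t$-root of $H$ for each next node $t$.
2. For fixed $\sigma$ and $t$, the functions $r_{\sigma\cup\{(t,\gamma)\}}$ extend $r_\sigma$, and the sets $R(\sigma,t,\gamma)=\mathrm{ran}\,r_{\sigma\cup\{(t,\gamma)\}}\setminus\mathrm{ran}\,r_\sigma$ are pairwise disjoint.
3. If $\sigma\neq\emptyset$ has length $k$, and $k$ has sort $I$ or $J$, then $k\in\mathrm{dom}\,r_\sigma$.

Step 1 supplies $r_\emptyset$. Given $r_\sigma$ and $t$, proceed by recursion on $\gamma$. Let $S$ be the union of the ranges chosen for smaller $\gamma$, and let $H'$ be the set of $\alpha\in H$ satisfying (1) for $r_\sigma$ and $S$. If $k=|t|$ has sort $I$ or $J$, shrink $H'$ to a set of size $\nu$ on which $w_\alpha(k)$ is constant. This is possible because $|I\cup J|<\nu$. Now take a $\rho$-root of $H'$ for a sufficiently large $\rho<\aleph_\omega$.

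Fix distinct $l_k\in L\setminus\bigcup_\beta S_\beta$ for $k<\omega$. For an infinite branch $d=z|c$, define $w^d$ by extending $\bigcup_{\sigma\subseteq d}r_\sigma$ with the value $l_k$ at each remaining $k$. By condition 3, $w^d$ is a sort-preserving injection.

*Step 3: each piece is bounded.* Fix $\beta<\nu$ and $t$. Fewer than $\rho_t$ many $\sigma$ have $t$ as a next node. For each of them, only countably many sets $R(\sigma,t,\gamma)$ meet $S_\beta$. Hence there is $g_\beta\in\prod\rho_t$ such that $R(\sigma,t,\gamma)\cap S_\beta=\emptyset$ whenever $\gamma\ge g_\beta(t)$.

For $z\in(\prod\rho_t)^V$, let $\Delta(z)$ be the set of $\beta$ such that some condition of $\mathbb S\times2^{<\omega}$ forces
$$\dot x[w^{z|\dot c}]\in\dot B_\beta,$$
where $\dot c$ is the Cohen real added by the second factor. The product is ccc and disjointness of Borel sets is absolute, so $\Delta(z)$ is countable. Moreover,
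$$z\ge^*g_\beta\quad\Longrightarrow\quad\beta\notin\Delta(z).\tag{2}$$

To prove (2), work in $W[c]$ and choose $\sigma\subseteq z|c$ beyond which $z\ge g_\beta$. Then $w^{z|c}$ avoids $S_\beta$ off $\mathrm{dom}\,r_\sigma$. Since $r_\sigma$ is a root, some $\alpha\in H\setminus\{\beta\}$ satisfies (1) for $r_\sigma$ and $S_\beta$. Now (†) applies.

*Step 4: a point in no piece.* The model $W$ is a $\kappa^+$-cc extension of $V$, and each $\rho_t>\kappa$ is regular. So there is a function $F:\prod\rho_t\to\prod\rho_t$ in $V$ with $F(z)\ge g_\beta$ for all $\beta\in\Delta(z)$. Take $e$ for this $F$ from Lemma 5.1, and let it act coordinatewise on $\mathcal X$. In $W[G]$, define
$$\Phi:\mathcal X\to2^\omega,\qquad\Phi(b)=\dot x[w^{e(b)}]^G.$$

This map is Borel. Indeed, a given bit of $\Phi(b)$ equals $1$ exactly when one of countably many translated conditions belongs to $G$. Each translate depends on finitely many values $w^{e(b)}(k)$, and these are Borel functions of $b$ with countable range. The same formula defines $\Phi$ in further extensions. By the product lemma, for $y\in Y$,
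$$\{c:\Phi(y|c)\in B_\beta\}\text{ is nonmeager}\quad\Longrightarrow\quad\beta\in\Delta(e(y)).\tag{3}$$

Suppose some condition of $Q$ forces $\Phi(\dot b)\in B_\beta$ over $W[G]$. By Lemma 5.5 and (3), $\beta\in\Delta(e(y_0))$ for some $y_0\in Y$. By the choice of $e$, there is $g\in Y$ with
$$g_\beta\le F(e(y_0))\le e(g).$$
A second application of Lemma 5.5 and (3) gives $y\ge^*g$ with $\beta\in\Delta(e(y))$. But $e(y)\ge^*g_\beta$, which contradicts (2). Therefore $Q$ forces $\Phi(\dot b)\notin B_\beta$ for every $\beta<\nu$.

Finally, choose $l\in L$ outside $\bigcup_\beta S_\beta\cup\{l_k:k<\omega\}$, and let $G^-$ be $G$ with coordinate $l$ removed. The map $\Phi$ and all the sets $B_\beta$ are coded in $W[G^-]$. So $Q$ forces $\Phi(\dot b)\notin B_\beta$ over $W[G^-]$ as well. The branch $b_l$ added at coordinate $l$ is $Q$-generic over $W[G^-]$. Hence $\Phi(b_l)\in W[G]$ belongs to no $B_\beta$, a contradiction.

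This proves Theorem D. ∎
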